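\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lame}{\overrightarrow{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Stability for generic data: the conformal method\\ far from constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal method turns the vacuum Einstein constraints into a determined elliptic system. Far from constant mean curvature, \textit{a priori} bounds for all its solutions have been available only for special data. We prove that, on any closed manifold of dimension $n\geq 3$, they hold for a $\mathcal C^\infty$ open and dense set of metrics and positive mean curvatures, with no smallness condition and in every Yamabe class. It follows that generic data have finitely many solutions, whose signed count does not depend on the transverse-traceless tensor. This count is zero when the mean curvature is a large power of a positive Morse function. The non-existence and non-uniqueness theorems of Nguyen thereby extend to generic profiles.
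\end{abstract}

\section{Introduction}

A vacuum spacetime is a Ricci-flat Lorentzian manifold of dimension $n+1$. A spacelike hypersurface $M$ inherits from it a metric $\hat g$ and a second fundamental form $\hat K$, which satisfy the constraint equations
\begin{equation}\label{constraints}
R(\hat g)+(\operatorname{tr}_{\hat g}\hat K)^2-|\hat K|^2_{\hat g}=0,\qquad \dv_{\hat g}\hat K-d\operatorname{tr}_{\hat g}\hat K=0.
\end{equation}
Conversely, every solution of \eqref{constraints} has a maximal globally hyperbolic development \cite{ChoGer69}. Throughout, $M$ is closed and connected, and $n\geq 3$.

In the conformal method of Lichnerowicz and York, one prescribes
\begin{itemize}
\item a Riemannian metric $g$, with scalar curvature $R$,
\item a function $\tau$, the mean curvature, and
\item a symmetric, trace-free and divergence-free $2$-tensor $\sigma$, called a TT-tensor.
\end{itemize}
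We write
\[
q=\frac{2n}{n-2},\qquad c_n=\frac{4(n-1)}{n-2},\qquad \kappa=\sqrt{\frac{n-1}{n}},\qquad \Delta=-\dv\nabla .
\]
The conformal Killing operator and the Lam\'e operator are
\[
(\LL W)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\dv W)g_{ij},\qquad \Lame W=-\dv\LL W .
\]
The pair $\hat g=u^{q-2}g$, $\hat K=u^{-2}(\sigma+\LL W)+\frac\tau n\hat g$ solves \eqref{constraints} exactly when the function $u>0$ and the vector field $W$ solve
\begin{equation}\label{system}
\begin{array}{rl}
c_n\Delta u+Ru+\kappa^2\tau^2u^{q-1}&=|\sigma+\LL W|^2u^{-q-1},\\[3pt]
\dv\LL W&=\kappa^2u^q\,d\tau .
\end{array}
\end{equation}

\subsection{The viability of the method far from constant mean curvature}

For constant $\tau$ the system decouples, and Isenberg \cite{Ise95} described its solutions completely. For general $\tau$, two basic questions arise.

\begin{description}
\item[1)] Are the solutions bounded in terms of the data?
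\end{description}
The main tool is due to Dahl, Gicquaud and Humbert \cite{DGH12}. When $\tau>0$, a loss of compactness produces a non-zero solution of the \emph{limit equation}
\begin{equation}\label{limit}
\dv\LL W=\kappa\,|\LL W|\,\frac{d\tau}{\tau}.
\end{equation}
They exclude such solutions when $d\tau/\tau$ is small, or small compared with a negative upper bound on the Ricci curvature, and for a set of metrics which is dense in the $\mathcal C^0$ topology. Nguyen \cite{Ngu15} excludes them for $\tau=\xi^a$ with $a$ large, provided that
\begin{equation}\label{nguyen}
|\LL(\nabla\ln\xi)|\leq c\,|\nabla\ln\xi|^2 .
\end{equation}
Beyond such cases, Dilts, Holst, Kozareva and Maxwell \cite{DHKM17} describe the solvability of \eqref{limit} as essentially open. In particular, it was not known whether \textit{a priori} bounds are the rule or the exception for smooth data. Anderson's degree theory \cite{And18} meets the same obstacle.

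\begin{description}
\item[2)] How many solutions are there?
\end{description}
If $g$ has positive Yamabe invariant and $\sigma\not\equiv0$ is small, there is a small solution \cite{HNT09,Max09}; see \cite{CouGic26} for a construction by contraction. Under \eqref{nguyen}, Nguyen finds a second solution, and a solution for $\sigma\equiv0$ \cite{Ngu15,Ngu18}. He also proves non-existence for large $\sigma$ supported away from the critical points of $\xi$. Condition \eqref{nguyen} fails at every saddle point, so it excludes all Morse functions unless $M$ is a topological sphere. The numerical work of \cite{DHKM17} suggests that it is not needed, a point recalled by Castillon and Nguyen \cite{CasNgu26}.

\subsection{The main results}

Let $\cD$ be the set of smooth pairs $(g,\tau)$ such that $\tau>0$ and $g$ has no non-zero conformal Killing field, with the $\mathcal C^\infty$ topology. The condition on $g$ is open and dense \cite{BCS05}. Let
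\[
\cG=\{(g,\tau)\in\cD:\ W=0\text{ is the only solution of \eqref{limit}}\}.
\]

\begin{theo}\label{thm:stability}
The set $\cG$ is open and dense in $\cD$. If $g$ is conformal to a real-analytic metric and has no conformal Killing field, then $\cG$ is also dense among the pairs of $\cD$ whose metric is conformal to $g$.

Every $(g,\tau)\in\cG$ is stable in the following sense. Let $(g_\alpha,\tau_\alpha)\to(g,\tau)$, and let $(u_\alpha,W_\alpha)$ solve \eqref{system} with data $(g_\alpha,\tau_\alpha,\sigma_\alpha)$, where $\sigma_\alpha$ is bounded in $L^\infty$. Then
\[
\|u_\alpha\|_{L^\infty}+\|W_\alpha\|_{\mathcal C^1}\leq C.
\]
If moreover $\sigma_\alpha\to\sigma\not\equiv0$ smoothly, a subsequence converges smoothly to a solution with data $(g,\tau,\sigma)$.
\end{theo}

A solution is called \emph{non-degenerate} if the linearisation of \eqref{system} in $(u,W)$ is injective there. It then carries a sign, its Leray--Schauder index.

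\begin{theo}\label{thm:count}
To each $(g,\tau)\in\cG$ is attached an integer $d(g,\tau)$, locally constant in $\tau$ and equal to $1$ for constant $\tau$, with the following properties.
\begin{enumerate}
\item For a $\mathcal C^\infty$ open and dense set of TT-tensors, \eqref{system} has finitely many solutions. They are all non-degenerate, and their signs add up to $d(g,\tau)$.
\item If $d(g,\tau)\neq0$, there is a solution for every $\sigma\not\equiv0$.
\item If $d(g,\tau)\neq1$ and $g$ has positive Yamabe invariant, there is a solution for $\sigma\equiv0$, and there are at least two for every $\sigma\not\equiv0$ which is small in $L^\infty$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:steep}
Let $g$ have no conformal Killing field, let $\xi>0$ be a Morse function and let $\sigma_0\not\equiv0$ be a smooth TT-tensor. There exists $a_0$ such that, for all $a\geq a_0$,
\[
(g,\xi^a)\in\cG,\qquad d(g,\xi^a)=0,
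\]
and \eqref{system} has no solution with data $(g,\xi^a,\mu\sigma_0)$ when $|\mu|$ is large enough.
\end{theo}

For these mean curvatures, a generic TT-tensor therefore gives an even number of solutions, in every Yamabe class. With Theorem \ref{thm:count}, this removes from Nguyen's results both \eqref{nguyen} and the support condition on $\sigma$.

Our notion of stability comes from V\^alcu's theorem for the drift model \cite{Val20}, which builds on \cite{DruHeb09,Pre16}. There, a hypothetical blow-up sequence is rescaled, $\LL W$ is estimated by iterating the Green representation formula of the Lam\'e operator, and the limiting profiles are ruled out. The limiting vector equation could not be classified, and it is made trivial by assuming that the drift is small. The closing discussion of \cite{Val20} proposes to use the gauge parameters to move away from singularities of the parametrisation.

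Our argument has parallels with these two ideas. We do not classify the solutions of \eqref{limit} either, but we remove them by a small change of gauge, namely of the densitized lapse. The transversality argument is of the type introduced by Smale \cite{Sma65} and Uhlenbeck \cite{Uhl76}, and it meets two obstacles.
\begin{enumerate}
\item The term $|\LL W|$ is not differentiable where $\LL W$ vanishes. A Green iteration and unique continuation show that this set has measure zero.
\item The linearised problem may have a cokernel even when the lapse varies. We exclude it by passing through mean curvatures of limited smoothness, with a category argument in the spirit of Lewy \cite{Lew57}.
\end{enumerate}

\medskip
\noindent\textbf{Outline of the paper.} In \textbf{Section 2} we describe how the limit equation changes within a conformal class. \textbf{Section 3} contains the asymptotic analysis of blow-up sequences. In \textbf{Section 4} we rule out the limiting profiles for generic data and prove Theorem \ref{thm:stability}. Theorems \ref{thm:count} and \ref{thm:steep} are proved in \textbf{Section 5}, and \textbf{Section 6} discusses what remains open. The \textbf{Annex} collects the standard facts (E1)--(E3) on the Lam\'e operator and proves the unique continuation lemma.

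\section{Conformal changes of the limit equation}

We fix $p>n$. From now on, metrics are smooth and have no conformal Killing field. For $\varphi\in\mathcal C^1(M)$, which plays the role of $\ln\tau$, consider
\begin{equation}\label{limitphi}
\dv\LL W=\kappa|\LL W|\,d\varphi,\qquad W\in W^{2,p}.
\end{equation}
Solutions lie in $W^{2,s}$ for all $s<\infty$, and their positive multiples are again solutions. We call $(g,\varphi)$ \emph{rigid} if zero is the only solution.

Let $\tilde g=e^{2\eta/n}g$. Viewed as an endomorphism, $\LL W$ is the same for $g$ and $\tilde g$, and so is its norm. A trace-free symmetric endomorphism $A$ satisfies $\dv_{\tilde g}A=e^{-\eta}\dv_g(e^\eta A)$. Hence \eqref{limitphi} for $\tilde g$ reads
\begin{equation}\label{lapse}
\mathcal F(\eta,W):=\dv_g(e^\eta\LL_gW)-\kappa\,|e^\eta\LL_gW|_g\,d\varphi=0 .
\end{equation}
Choosing $e^\eta$ amounts to choosing the densitized lapse \cite{Max14}.

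\begin{lemma}\label{lem:open}
Let $g_\alpha\to g$ smoothly and $\varphi_\alpha\to\varphi$ in $\mathcal C^1$. Solutions $W_\alpha$ of \eqref{limitphi} for $(g_\alpha,\varphi_\alpha)$ with $\|W_\alpha\|_{\mathcal C^1}=1$ converge in $W^{2,p}$, up to a subsequence, to a non-zero solution for $(g,\varphi)$. In particular, rigidity is an open condition for this convergence.
\end{lemma}

\begin{proof}
By (E1), $W_\alpha$ is bounded in $W^{2,p}$, so a subsequence converges in $\mathcal C^1$. The right-hand sides then converge uniformly, and (E1) gives convergence in $W^{2,p}$.
\end{proof}

\section{Asymptotic analysis}

The next lemma is essentially contained in \cite{DGH12,Ngu15}. We prove the version we need, in which all the data vary. TT-tensors are taken in $W^{1,p}$, so that $u\in\mathcal C^2$.

\begin{lemma}\label{lem:blowup}
Let $(g_\alpha,\tau_\alpha)\to(g,\tau)$ in $\cD$, and let $(u_\alpha,W_\alpha)$ solve \eqref{system} with data $(g_\alpha,\tau_\alpha,\sigma_\alpha)$. Assume that
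\[
\gamma_\alpha:=\sup_Mu_\alpha^q+\|\sigma_\alpha\|_{L^\infty}\to\infty,\qquad \gamma_\alpha^{-1}\sigma_\alpha\to\sigma_\infty\ \text{ uniformly}.
\]
Then there exists $W\in W^{2,p}$ such that $(\sigma_\infty,W)\neq(0,0)$ and
\begin{equation}\label{inhom}
\dv\LL W=\kappa\,|\sigma_\infty+\LL W|\,\frac{d\tau}\tau .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Rescaling.} Set
\[
v_\alpha=\gamma_\alpha^{-1/q}u_\alpha\in(0,1],\qquad S_\alpha=\gamma_\alpha^{-1}(\sigma_\alpha+\LL W_\alpha),\qquad \varepsilon_\alpha=\gamma_\alpha^{(2-q)/q}\to0 .
\]
With operators taken for $g_\alpha$, the system becomes
\begin{equation}\label{rescaled}
\varepsilon_\alpha v_\alpha^{q+1}(c_n\Delta v_\alpha+Rv_\alpha)+\kappa^2\tau_\alpha^2v_\alpha^{2q}=|S_\alpha|^2,\qquad \dv S_\alpha=\kappa^2v_\alpha^q\,d\tau_\alpha .
\end{equation}
By (E1), up to a subsequence, $\gamma_\alpha^{-1}W_\alpha$ converges to some $W$, weakly in $W^{2,p}$ and strongly in $\mathcal C^1$. Thus $S_\alpha\to S:=\sigma_\infty+\LL W$ uniformly.

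\textbf{Step 2: The limit of $v_\alpha$.} Fix $x\in M$ and $r>0$. Take a smooth $\psi\geq0$ with $\psi(x)=0$ and $\psi>1$ outside $B_x(r)$. Let $y_\alpha$ be a maximum point of $v_\alpha-\psi$ and $z_\alpha$ a minimum point of $v_\alpha+\psi$. Both lie in $B_x(r)$, and
\[
v_\alpha(z_\alpha)\leq v_\alpha(x)\leq v_\alpha(y_\alpha),\qquad \Delta v_\alpha(y_\alpha)\geq-C_\psi,\qquad \Delta v_\alpha(z_\alpha)\leq C_\psi .
\]
By \eqref{rescaled},
\[
\frac{|S_\alpha|^2}{\kappa^2\tau_\alpha^2}(z_\alpha)-C_\psi\varepsilon_\alpha\leq v_\alpha(x)^{2q}\leq\frac{|S_\alpha|^2}{\kappa^2\tau_\alpha^2}(y_\alpha)+C_\psi\varepsilon_\alpha .
\]
Letting $\alpha\to\infty$ and then $r\to0$ gives $v_\alpha^q\to|S|/(\kappa\tau)$ pointwise. Dominated convergence yields \eqref{inhom}.

\textbf{Step 3: The limit is not trivial.} If $\sigma_\infty=0$, then $\sup v_\alpha\to1$. Evaluating \eqref{rescaled} at a maximum point of $v_\alpha$ gives $\sup|S|\geq\kappa\min\tau$, so $W\neq0$.
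\end{proof}

\begin{lemma}\label{lem:lower}
If $(u,W)$ solves \eqref{system} and $u\leq C$, then
\[
\min_Mu\geq c\int_M|\sigma+\LL W|^2\geq c\int_M|\sigma|^2,
\]
where $c>0$ depends on $C$, on $\sup|\tau|$ and, locally uniformly, on $g$.
\end{lemma}

\begin{proof}
For a large constant $\Lambda$ we have $(c_n\Delta+\Lambda)u\geq C^{-q-1}|\sigma+\LL W|^2$. The Green function of $c_n\Delta+\Lambda$ has a positive lower bound. Finally, $\sigma$ and $\LL W$ are orthogonal in $L^2$.
\end{proof}

\section{Ruling out the limiting profiles}

\subsection{The zero set of $\LL W$}

\begin{lemma}\label{lem:null}
Let $g$ be conformal to a real-analytic metric and let $\varphi\in\mathcal C^2$. If $W\neq0$ solves \eqref{limitphi}, then $S=\LL W$ vanishes only on a set of measure zero.
\end{lemma}

\begin{proof}
Let $Z$ be the set of Lebesgue density points of $\{S=0\}$. We must show that $Z$ is empty. Write $F=\Lame W$, so that $|F|\leq C|S|$.

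\textbf{Step 1: Expansion by the Green representation formula.} Suppose that $|F(y)|\leq A\,d(y,x_0)^{k+1/2}$ on $M$, for an integer $k\geq0$. We claim that, in normal coordinates at $x_0$,
\begin{equation}\label{expansion}
S(x)=P(x)+O\big(A|x|^{k+3/2}\big),
\end{equation}
where $P$ is a polynomial of degree at most $k+1$ and the constant does not depend on $x_0$.

By (E2), $S(x)=\int_MH(x,y)F(y)\,dy$ with $|\nabla_x^jH|\leq C_jd(x,y)^{1-n-j}$. Let $P$ be obtained by replacing $H(\cdot,y)$ with its Taylor polynomial of degree $k+1$ at $x_0$. The coefficients are finite, since the worst integrand is $O(|y|^{1/2-n})$. For $|y|>2|x|$, the Taylor remainder times $|F|$ is $O(A|x|^{k+2}|y|^{-n-1/2})$, with integral $O(A|x|^{k+3/2})$. For $|y|\leq2|x|$, the kernel and each Taylor term separately contribute $O(A|x|^{k+3/2})$. This proves \eqref{expansion}. The same computation gives expansions of $W$ and $\nabla W$ with at least this accuracy.

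\textbf{Step 2: Iteration.} Let $x_0\in Z$. Since $S\in\mathcal C^{1/2}$ and $S(x_0)=0$, Step 1 applies with $k=0$. Whenever it applies, $P=0$. Otherwise the lowest homogeneous part of $P$ would force $S\neq0$ on an open cone near $x_0$, which is impossible at a density point. By induction,
\begin{equation}\label{flat}
|S(x)|\leq C_k\,d(x,x_0)^{k+1/2}\quad\text{for all }k,
\end{equation}
with $C_k$ independent of $x_0\in Z$. Therefore \eqref{flat} holds for every $x_0\in\overline Z$.

\textbf{Step 3: Unique continuation.} Let $x_0\in\overline Z$. By \eqref{flat} and Step 1, $W$ and $\nabla W$ have Taylor expansions of all orders at $x_0$. The resulting formal series solves the conformal Killing equation, which is conformally invariant. By (E3) and analyticity, it is the Taylor series of a conformal Killing field $K$ defined near $x_0$.

The field $V=W-K$ solves \eqref{limitphi} near $x_0$, and $V$ and $\nabla V$ vanish there to infinite order. Lemma \ref{lem:ucp} in the Annex gives $V=0$, hence $S=0$, near $x_0$. So $Z$ is open and closed. If it were not empty, $W$ would be a conformal Killing field of $M$, which is excluded.
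\end{proof}

\subsection{Rough mean curvatures}

Cover $M$ by finitely many coordinate balls, each relatively compact in its chart, and fix an integer $k\geq2$. We call $\varphi\in\mathcal C^k(M)$ \emph{rough} if the following holds for each of these balls $B$, each $\zeta\in\mathbb Q^n\setminus\{0\}$ and each vector field $b\in H^k(\R^n)$ supported in $\overline B$:
\begin{equation}\label{rough}
\int(b\cdot\nabla\varphi)\,e^{-i\lambda\zeta\cdot x}\,dx=O(\lambda^{-k})\ \text{ as }\lambda\to\infty\quad\Longrightarrow\quad\int\zeta\cdot b\,dx=0 .
\end{equation}

\begin{lemma}\label{lem:rough}
Rough functions are dense in $\mathcal C^k(M)$.
\end{lemma}

\begin{proof}
Given $B$, $\zeta$ and an integer $m$, let $\mathcal B$ be the set of $\varphi$ for which some $b$ supported in $\overline B$ satisfies
\[
\|b\|_{H^k}\leq m,\quad\Big|\int\zeta\cdot b\Big|\geq\frac1m,\quad\Big|\int(b\cdot\nabla\varphi)e^{-i\lambda\zeta\cdot x}\Big|\leq m\lambda^{-k}\ \text{ for all }\lambda\geq1 .
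\]
Every function which is not rough lies in one of these countably many sets. Each is closed, by weak compactness in $H^k$.

Let $\varphi$ be smooth, and let $\chi$ be a cut-off function in the chart, equal to $1$ near $\overline B$. The functions
\[
\varphi_\lambda=\varphi+\lambda^{-k-1/2}\chi\sin(\lambda\zeta\cdot x)
\]
tend to $\varphi$ in $\mathcal C^k$. Integrating by parts $k$ times gives, uniformly for $\|b\|_{H^k}\leq m$,
\[
\int(b\cdot\nabla\varphi_\lambda)e^{-i\lambda\zeta\cdot x}=\tfrac12\lambda^{1/2-k}\int\zeta\cdot b+O(\lambda^{-k}).
\]
So $\varphi_\lambda\notin\mathcal B$ for large $\lambda$, and $\mathcal B$ has empty interior. Baire's theorem concludes the proof.
\end{proof}

\subsection{Varying the lapse}

In this subsection, $g$ is conformal to a real-analytic metric and $\varphi\in\mathcal C^k$ is rough. If $W\neq0$ solves \eqref{limitphi}, we set $S=\LL W$ and $\hat S=S/|S|$. By Lemma \ref{lem:null}, $\hat S$ is defined almost everywhere. The formal derivative of \eqref{lapse} at $(0,W)$ is
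\[
D_W(\eta,V)=\dv(\LL V+\eta S)-\kappa\,\langle\hat S,\LL V+\eta S\rangle\,d\varphi .
\]
The operator $D_W(0,\cdot):W^{2,p}\to L^p$ is a compact perturbation of $-\Lame$. It is thus Fredholm of index zero, and its kernel contains $W$.

\begin{lemma}\label{lem:onto}
The map $D_W:\mathcal C^\infty(M)\times W^{2,p}\to L^p$ is onto.
\end{lemma}

\begin{proof}
The range is closed and of finite codimension. Let a vector field $Y\in L^{p'}$ annihilate it. We show that $Y=0$.

\textbf{Step 1: An overdetermined equation for $Y$.} Taking $\eta=0$ gives
\[
\Lame Y=2\kappa\dv\big(d\varphi(Y)\hat S\big)
\]
in the sense of distributions. By (E1), $Y\in L^s$ implies $Y\in W^{1,s}$, so $Y\in W^{1,s}$ for all $s<\infty$. Set
\[
T=\tfrac12\LL Y+\kappa\,d\varphi(Y)\,\hat S .
\]
The assumption on $Y$ reads $\int_M\langle T,\LL V+\eta S\rangle=0$ for all $(\eta,V)$, and by density for all $V\in H^1$. Varying $\eta$ gives $\langle T,\hat S\rangle=0$ almost everywhere. Taking $\eta=0$ and $V=Y$ then gives
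\[
0=\int_M\langle T,\LL Y\rangle=2\int_M\big\langle T,\,T-\kappa\,d\varphi(Y)\hat S\big\rangle=2\int_M|T|^2 .
\]
Hence
\begin{equation}\label{over}
\LL Y=-2\kappa\,d\varphi(Y)\,\hat S .
\end{equation}

\textbf{Step 2: Regularity.} On the open set $\Omega=\{S\neq0\}$, the right-hand side of \eqref{limitphi} is a smooth function of $S$ times $d\varphi\in\mathcal C^{k-1}$. Bootstrapping gives $S,\hat S\in W^{k,p}_{loc}(\Omega)$. Since $\LL Y\in W^{j,p}_{loc}$ implies $Y\in W^{j+1,p}_{loc}$, equation \eqref{over} then gives $Y\in W^{k,p}_{loc}(\Omega)$.

\textbf{Step 3: Oscillating test tensors.} Fix $B$ and $\zeta$ as in \eqref{rough}, and let $\ell=\zeta\cdot x$. Let $A$ be a smooth trace-free symmetric tensor, compactly supported in $B\cap\Omega$, with $A(\nabla\ell,\cdot)=0$. Then
\[
\int_M\langle\LL Y,A\rangle e^{-i\lambda\ell}\,dv_g=-2\int_M(\dv A)(Y)\,e^{-i\lambda\ell}\,dv_g=O(\lambda^{-k}),
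\]
because $(\dv A)(Y)\in H^k$. By \eqref{over}, the field $b=\langle\hat S,A\rangle\sqrt{\det g}\;Y\in H^k$ satisfies the hypothesis of \eqref{rough}. Therefore $\int\langle\hat S,A\rangle\,d\ell(Y)\,dv_g=0$. We may multiply $A$ by any cut-off function, so $\langle\hat S,A\rangle\,d\ell(Y)=0$ pointwise.

Suppose that $Y(x)\neq0$ at some $x\in B\cap\Omega$. Any trace-free symmetric tensor on the hyperplane $\ker\zeta\subset T_xM$ is the value at $x$ of an admissible $A$. So the restriction of $\hat S(x)$ to $\ker\zeta$ is a multiple of the metric, for all rational $\zeta$ with $\zeta(Y(x))\neq0$. By continuity this holds on every hyperplane. As $n\geq3$, any two eigenvectors of $\hat S(x)$ lie in a common hyperplane, so all its eigenvalues are equal. This is impossible for a trace-free tensor of norm one. Thus $Y=0$ on $\Omega$, which has full measure.
\end{proof}

\begin{prop}\label{prop:lapse}
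There are smooth functions $\eta$, arbitrarily small in $\mathcal C^\infty$, such that $(e^{2\eta/n}g,\varphi)$ is rigid.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of solutions of \eqref{limitphi} with $\|W\|_{\mathcal C^1}=1$. We may assume that it is not empty. By Lemma \ref{lem:open}, it is compact in $W^{2,p}$.

\textbf{Step 1: A finite-dimensional family of lapses.} By Lemma \ref{lem:onto}, for each $W\in\mathcal N$ there is a finite-dimensional space $P\subset\mathcal C^\infty(M)$ such that $D_W$ maps $P\times W^{2,p}$ onto $L^p$. If $W_j\to W$ in $\mathcal N$, then $\hat S_j\to\hat S$ almost everywhere, hence in $L^p$. Since $W^{2,p}\subset\mathcal C^1$, it follows that $D_{W_j}\to D_W$ in operator norm on $P\times W^{2,p}$. Surjectivity is an open condition, so one space $P$ works for all $W\in\mathcal N$. Let $m=\dim P$.

\textbf{Step 2: Strict differentiability.} Fix $W\in\mathcal N$. If $S_1$ and $S_2$ are uniformly within $\delta$ of $S$, then
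\[
\big||S_1|-|S_2|-\langle\hat S,S_1-S_2\rangle\big|\leq\omega_\delta\,|S_1-S_2|,\qquad\omega_\delta=2\min(1,\delta/|S|).
\]
By Lemma \ref{lem:null}, $\|\omega_\delta\|_{L^p}\to0$ as $\delta\to0$. The map $(\eta,V)\mapsto e^\eta\LL V$ is smooth from $P\times W^{2,p}$ to $W^{1,p}\subset\mathcal C^0$. Hence, as $z_1,z_2\to(0,W)$,
\begin{equation}\label{strict}
\|\mathcal F(z_1)-\mathcal F(z_2)-D_W(z_1-z_2)\|_{L^p}=o(\|z_1-z_2\|).
\end{equation}

\textbf{Step 3: Dimension count.} Let $E$ be a closed hyperplane of $W^{2,p}$ which does not contain $W$. Since $D_W(0,W)=0$, the restriction of $D_W$ to $P\times E$ is still onto. Its index is $m-1$, so its kernel has dimension $m-1$. If $\pi$ is a bounded projection onto that kernel, then $\|z\|\leq C(\|D_Wz\|+\|\pi z\|)$ on $P\times E$. By \eqref{strict}, any two zeros of $\mathcal F$ in $P\times(W+E)$ close to $(0,W)$ satisfy
\[
\|z_1-z_2\|\leq2C\|\pi(z_1-z_2)\| .
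\]
These zeros form a Lipschitz image of a subset of $\R^{m-1}$. Their projection to $P$ has Lebesgue measure zero. By homogeneity in the second variable, the same is true of all zeros of $\mathcal F$ in a neighbourhood of $(0,W)$ in $P\times W^{2,p}$.

Finitely many such neighbourhoods cover $\{0\}\times\mathcal N$. By Lemma \ref{lem:open}, they contain every normalised zero of $\mathcal F$ with $\eta$ small. So for almost every small $\eta\in P$, equation \eqref{lapse} has no non-zero solution.
\end{proof}

\subsection{Proof of the stability theorem}

Openness of $\cG$ follows from Lemma \ref{lem:open}. For density, let $(g,\tau)\in\cD$ and $k\geq2$. Real-analytic metrics are dense \cite{Gra58}, so we may assume that $g$ is conformal to one. Lemma \ref{lem:rough} gives a rough $\varphi$ close to $\ln\tau$ in $\mathcal C^k$. Proposition \ref{prop:lapse} gives a metric $\tilde g$, conformal and close to $g$, such that $(\tilde g,\varphi)$ is rigid. By Lemma \ref{lem:open}, $(\tilde g,\tilde\varphi)$ is rigid for every smooth $\tilde\varphi$ close enough to $\varphi$ in $\mathcal C^k$. Thus $(\tilde g,e^{\tilde\varphi})\in\cG$. Since $k$ is arbitrary, both density statements follow.

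Now let $(g,\tau)\in\cG$ and let $\sigma_\alpha$ be bounded. If $\sup u_\alpha\to\infty$ along a subsequence, Lemma \ref{lem:blowup} applies with $\sigma_\infty=0$ and contradicts the definition of $\cG$. So $u_\alpha$ is bounded, and (E1) bounds $W_\alpha$ in $W^{2,p}$. If $\sigma_\alpha\to\sigma\not\equiv0$, Lemma \ref{lem:lower} bounds $u_\alpha$ from below, and elliptic regularity bounds all derivatives. This proves Theorem \ref{thm:stability}. \qed

\section{Counting the solutions}

\subsection{The degree}

Let $(g,\tau)\in\cG$, and let $\mathcal T^k$ be the space of TT-tensors of class $W^{k,p}$, $k\geq1$. It is infinite-dimensional, as the construction \eqref{osc} below shows. For a continuous $u>0$, let $W_u$ solve the second equation of \eqref{system}, and set
\[
\Phi(u)=(c_n\Delta+1)^{-1}\big[(1-R)u-\kappa^2\tau^2u^{q-1}+|\sigma+\LL W_u|^2u^{-q-1}\big].
\]
The fixed points of $\Phi$ are the solutions of \eqref{system}. The map is smooth, and compact on the closure of each set $\mathcal O_C=\{u\in\mathcal C^0(M):1/C<u<C\}$.

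By Lemmas \ref{lem:blowup} and \ref{lem:lower}, for $\sigma\in\mathcal T^1\setminus\{0\}$ all fixed points lie in some $\mathcal O_C$, locally uniformly in $(\tau,\sigma)$. Following the degree-theoretic approach of \cite{And18}, we define
\[
d(g,\tau)=\deg(I-\Phi,\mathcal O_C,0),\qquad C\text{ large}.
\]
This is locally constant in $\tau$. It does not depend on $\sigma$, because $\mathcal T^1\setminus\{0\}$ is connected. Part 2 of Theorem \ref{thm:count} follows at once.

Suppose that $\sigma\not\equiv0$ and that $\tau$ is constant, with either $\tau>0$, or $\tau=0$ and positive Yamabe invariant. Then there is exactly one solution $u$ \cite{Ise95}. The linearised operator is $c_n\Delta+h$, where in general we write
\[
h=R+(q-1)\kappa^2\tau^2u^{q-2}+(q+1)|\sigma+\LL W|^2u^{-q-2}.
\]
Applied to $u$, it gives $(q-2)\kappa^2\tau^2u^{q-1}+(q+2)|\sigma|^2u^{-q-1}$, which is non-negative and not identically zero. The operator is therefore positive, and the index of $u$ is $+1$. In particular $d(g,\tau)=1$ for constant $\tau>0$.

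\subsection{Generic finiteness}

We prove part 1 of Theorem \ref{thm:count}. Fix $k\geq1$.

\textbf{Step 1: Generic tensors in $\mathcal T^k$ are nowhere of class $W^{k+1,p}$.} Let $B$ be a small coordinate ball. Take a smooth trace-free symmetric $A\not\equiv0$, supported in $B$, with $A(\nabla x^1,\cdot)=0$. Then
\begin{equation}\label{osc}
\sigma_\lambda=\cos(\lambda x^1)A+\LL\Lame^{-1}\big(\cos(\lambda x^1)\dv A\big)
\end{equation}
is a TT-tensor. Its second term is $O(\lambda^{j-1})$ in $W^{j,p}$ for $j\geq1$. Hence $\|\sigma_\lambda\|_{W^{k,p}(M)}\leq C\lambda^k$, while $\|\sigma_\lambda\|_{W^{k+1,p}(B)}\geq c\lambda^{k+1}$ for large $\lambda$. So the closed sets $\{\|\sigma\|_{W^{k+1,p}(B)}\leq m\}$ have empty interior in $\mathcal T^k$. The claim follows by letting $m$ run over the integers and $B$ over a countable base.

\textbf{Step 2: Transversality.} Consider the smooth map
\[
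G(\sigma,u)=c_n\Delta u+Ru+\kappa^2\tau^2u^{q-1}-|\sigma+\LL W_u|^2u^{-q-1}
\]
from $\mathcal T^k\times\{u\in W^{2,p}:u>0\}$ to $L^p$. Its derivative in $u$ is Fredholm of index zero. Let $G(\sigma,u)=0$, with $\sigma$ nowhere of class $W^{k+1,p}$, and put $S=\sigma+\LL W_u$. We claim that the full derivative of $G$ is onto at this point.

Let $v\in L^{p'}$ annihilate its range. Varying $\sigma$ shows that $vu^{-q-1}S$ is orthogonal to all smooth TT-tensors, so by (E1) it equals $\LL Y$ for some $Y\in W^{1,p'}$. Varying $u$ then gives a second equation:
\[
\LL Y=vu^{-q-1}S,\qquad c_n\Delta v+hv+4q\kappa^2u^{q-1}d\tau(Y)=0 .
\]
Here $S,h\in W^{k,p}$ and $u\in W^{k+2,p}$, so bootstrapping yields $v\in W^{k+2,p}$. Since $\dv S=\kappa^2u^qd\tau$,
\[
\dv\LL Y=S\big(\nabla(vu^{-q-1}),\cdot\big)+\kappa^2vu^{-1}d\tau\in W^{k,p},
\]
and so $Y\in W^{k+2,p}$. On the open set $\{v\neq0\}$, the tensor
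\[
\sigma=v^{-1}u^{q+1}\LL Y-\LL W_u
\]
is then locally of class $W^{k+1,p}$. That set must be empty, which proves the claim.

\textbf{Step 3: Conclusion.} The zeros of $G$ at which its derivative is onto form a separable smooth Banach manifold. Its projection to $\mathcal T^k$ is Fredholm of index zero, and the regular values are residual \cite{Sma65}. With Steps 1 and 2, all solutions are non-degenerate for a residual set of $\sigma\in\mathcal T^k\setminus\{0\}$.

For such $\sigma$ the solutions are isolated and form a compact set. They are finite in number, and their indices add up to $d(g,\tau)$. By the implicit function theorem and the \textit{a priori} bounds, this situation is open in $\mathcal T^1$. Smooth TT-tensors are dense in $\mathcal T^k$ and $k$ is arbitrary, so it holds on an open and dense set of smooth TT-tensors.

\subsection{Positive Yamabe invariant}

We prove part 3 of Theorem \ref{thm:count}. The small solutions are separated from the others by the mechanism of \cite{HNT09,Max09,Ngu18}.

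Let $\psi>0$ be a first eigenfunction of $c_n\Delta+R$, with eigenvalue $\lambda_1>0$. Consider \eqref{system} with mean curvature $\theta\tau$, for $\theta\in[0,1]$. At a maximum point of $u/\psi$ we have $c_n\Delta u+Ru\geq\lambda_1u$. With (E1), this gives
\begin{equation}\label{gap}
\sup u^{q+2}\leq C\sup|\sigma+\LL W|^2\leq C_0\big(\|\sigma\|_{L^\infty}^2+\sup u^{2q}\big).
\end{equation}
Define $\delta$ by $2C_0\delta^{q-2}=1$, and assume $0<2C_0\|\sigma\|^2_{L^\infty}<\delta^{q+2}$. Then no solution has $\sup u=\delta$. For $\theta=0$, the unique solution has $\sup u<\delta$ and index $+1$. By Lemma \ref{lem:lower} and homotopy in $\theta$, the solutions for $\theta=1$ with $\sup u<\delta$ have total degree $1$. Those with $\sup u>\delta$ have total degree $d(g,\tau)-1\neq0$. So there is at least one of each kind.

Finally, let $\sigma_j\to0$ smoothly, with $\sigma_j\not\equiv0$, and choose solutions with $\sup u_j>\delta$. They are bounded by Theorem \ref{thm:stability}, so a subsequence of $\sigma_j+\LL W_j$ converges uniformly. The limit is not zero, by the first inequality of \eqref{gap}. Lemma \ref{lem:lower} bounds $u_j$ from below, and a subsequence converges to a solution with $\sigma\equiv0$. This completes the proof of Theorem \ref{thm:count}. \qed

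\subsection{Steep mean curvatures}

\begin{prop}\label{prop:steep}
Let $\varphi$ be a Morse function and $\sigma_0\not\equiv0$ a smooth TT-tensor. For $a$ large enough, the only solution $(t,W)\in\R\times W^{2,p}$ of
\begin{equation}\label{steep}
\dv\LL W=a\kappa\,|t\sigma_0+\LL W|\,d\varphi
\end{equation}
is $(0,0)$.
\end{prop}

\begin{proof}
Otherwise there are $a_\alpha\to\infty$ and solutions $(t_\alpha,W_\alpha)$, which we normalise by $|t_\alpha|+\|W_\alpha\|_{L^1}=1$. Set
\[
f_\alpha=a_\alpha\kappa|t_\alpha\sigma_0+\LL W_\alpha|\geq0,\qquad F_\alpha=f_\alpha\,d\varphi .
\]
Let $Z$ be the finite set of critical points of $\varphi$. Since $\varphi$ is Morse, $|d\varphi|\geq c\,d(\cdot,Z)$.

\textbf{Step 1: A weighted bound.} For each fixed smooth vector field $X$,
\begin{equation}\label{test}
\Big|\int_MF_\alpha(X)\Big|=\Big|\int_M\langle W_\alpha,\Lame X\rangle\Big|\leq C_X .
\end{equation}
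The choice $X=\nabla\varphi$ gives
\begin{equation}\label{weighted}
\int_Mf_\alpha|d\varphi|^2\leq C .
\end{equation}

\textbf{Step 2: Compactness.} Fix a finite-dimensional space of smooth vector fields which realises all possible values on $Z$. Every $X\in\mathcal C^1$ splits as $X_0+X_1$, with $X_0$ in that space and $X_1=0$ on $Z$, both bounded by $C\|X\|_{\mathcal C^1}$ in $\mathcal C^1$. In particular $|X_1|\leq C\|X\|_{\mathcal C^1}|d\varphi|$. Applying \eqref{test} to $X_0$ and \eqref{weighted} to $X_1$ shows that $F_\alpha$ is bounded in the dual of $\mathcal C^1$.

The operator $\Lame^{-1}:L^p\to\mathcal C^1$ is compact, so its adjoint is compact too. That adjoint sends $-F_\alpha$ to $W_\alpha$. Up to a subsequence, $W_\alpha\to W$ in $L^{p'}$ and $t_\alpha\to t$, with $|t|+\|W\|_{L^1}=1$.

\textbf{Step 3: The limit vanishes.} By \eqref{weighted}, $t_\alpha\sigma_0+\LL W_\alpha\to0$ in $L^1_{loc}(M\setminus Z)$. So $\LL W=-t\sigma_0$ on $M\setminus Z$, where $W$ is therefore smooth. By (E3), the jet $J=(W,\nabla W,\nabla^2W)$ satisfies $|\nabla J|\leq C(1+|J|)$. Gronwall's lemma along radial geodesics shows that $W$ is bounded near $Z$.

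Cutting off near $Z$, we see that $\LL W=-t\sigma_0$ on all of $M$ in the sense of distributions. Pairing with $\sigma_0$ gives $t=0$. Then $W$ is a conformal Killing field, so $W=0$. This contradicts the normalisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steep}]
Apply Proposition \ref{prop:steep} to $\varphi=\ln\xi$, and fix a large $a$. The case $t=0$ shows that $(g,\xi^a)\in\cG$. Suppose that \eqref{system} had solutions for $\sigma=\mu_\alpha\sigma_0$ with $|\mu_\alpha|\to\infty$. Along a subsequence, Lemma \ref{lem:blowup} would apply with $\sigma_\infty=t\sigma_0$ and give a non-zero solution of \eqref{steep}. So there is no solution for large $|\mu|$. Since the degree does not depend on $\sigma$, it is zero.
\end{proof}

\section{Discussion: what is left of the instability?}

By Theorem \ref{thm:stability}, blow-up of \eqref{system} with $\tau>0$ and bounded $\sigma$ is confined to the nowhere dense set $\cD\setminus\cG$. This set is not empty. For any positive Morse function $\xi$, the degree of $(g,\xi^a)$ passes from $1$ at $a=0$ to $0$ for large $a$. So \eqref{limit} has a non-zero solution for some intermediate power of $\xi$.

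The existence criterion of \cite{DGH12} requires $(g,\tau^\beta)\in\cG$ for all $\beta\in(0,1]$. The same degree argument shows that it fails for all $\tau$ near $\xi^a$, when $a$ is large. Their $\mathcal C^0$ density theorem for that criterion thus has no counterpart asserting $\mathcal C^\infty$ density of pairs. What holds generically is the \textit{a priori} bound. Existence for all $\sigma$ does not.

Several questions are not settled here.
\begin{description}
\item[a.] \textit{Intermediate mean curvatures.} We compute the degree only near constants and for large powers of Morse functions. We do not know which other values it takes.
\item[b.] \textit{Varying the lapse alone.} Our density proof perturbs $\tau$ as well as the lapse, in order to exclude \eqref{over}. We do not know whether the lapse suffices for every fixed smooth $\tau$.
\item[c.] \textit{Zeros of $\tau$.} Equation \eqref{limit} is singular where $\tau$ vanishes, and Theorem \ref{thm:stability} says nothing about that case.
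\end{description}

\section{Annex}

\subsection{Standard elliptic theory for the Lam\'e operator}

Let $g$ be smooth and without conformal Killing fields. We use the following classical facts.
\begin{description}
\item[(E1)] For $1<s<\infty$ and every integer $j$, $\Lame:W^{j+2,s}\to W^{j,s}$ is an isomorphism, with locally uniform bounds in $g$. The usual interior estimates hold. The operator $I+\LL\Lame^{-1}\dv$ is the orthogonal projection from trace-free symmetric tensors onto TT-tensors, and it is bounded on each $W^{j,s}$.
\item[(E2)] The inverse of $\Lame$ is a classical pseudodifferential operator of order $-2$. Its kernel satisfies $|\nabla_x^j\mathcal G(x,y)|\leq C_j\,d(x,y)^{2-n-j}$ for all $j\geq0$.
\item[(E3)] Since $n\geq3$, $\nabla^3W$ is a linear combination of $\nabla^jW$ and $\nabla^j\LL W$ for $j\leq2$, with coefficients built from the metric and its curvature; compare \cite[Section 2]{BCS05}. If $g$ is real-analytic, the $2$-jet of a formal conformal Killing field at a point therefore solves an analytic linear differential equation along rays. Its Taylor series converges, and the sum is a local conformal Killing field.
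\end{description}

\subsection{Unique continuation for the limit equation}

We use the following scalar Carleman estimate \cite{Bak12}. Let $r=d(\cdot,x_0)$, $\psi=-\ln r+r^{1/2}$ and $\|z\|_\lambda=\|e^{\lambda\psi}z\|_{L^2}$. There are $r_0,\lambda_0,C>0$ such that
\begin{equation}\label{carleman}
\lambda^{3/2}\|r^{1/4}z\|_\lambda+\lambda^{1/2}\|r^{5/4}\nabla z\|_\lambda\leq C\|r^2\Delta z\|_\lambda
\end{equation}
for all $z\in\mathcal C_c^\infty(B_{x_0}(r_0)\setminus\{x_0\})$ and $\lambda\geq\lambda_0$. Treating $V$ and $\dv V$ as separate unknowns, as we do below, is a familiar device for the Lam\'e system; see for instance \cite{LNUW11}.

\begin{lemma}\label{lem:ucp}
Let $g$ be smooth and $\varphi\in\mathcal C^2$. Let $V\in W^{2,p}$ solve \eqref{limitphi} near $x_0$, with $|V|+|\nabla V|=O(r^j)$ for every $j$. Then $V=0$ near $x_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A diagonal system.} Let $F=\kappa|\LL V|d\varphi$ and $w=\dv V$. Then $|F|\leq C|\nabla V|$ and $|\nabla F|\leq C(|\nabla V|+|\nabla^2V|)$. Interior estimates give $V\in H^3$ near $x_0$. Applied on dyadic annuli, they show that $\|V\|_{H^3(B_{x_0}(\rho))}=O(\rho^j)$ for every $j$.

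The equation reads $-\nabla^*\nabla V+(1-\frac2n)\nabla w+\operatorname{Ric}(V)=F$. Its divergence is
\[
-(2-\tfrac2n)\Delta w+2\dv\operatorname{Ric}(V)=\dv F.
\]
In local coordinates, with the scalar Laplacian acting on components, we obtain
\begin{equation}\label{diag}
|\Delta V^i|\leq C(|\nabla w|+|V|+|\partial V|),\qquad|\Delta w|\leq C(|V|+|\partial V|+|\partial^2V|).
\end{equation}

\textbf{Step 2: Second derivatives.} The $H^2$ estimate for $r^{9/4}e^{\lambda\psi}z$ gives
\[
\|r^{9/4}\partial^2z\|_\lambda\leq C\big(\|r^{9/4}\Delta z\|_\lambda+\lambda\|r^{5/4}\partial z\|_\lambda+\lambda^2\|r^{1/4}z\|_\lambda\big).
\]
So $\lambda^{-1/2}\|r^{9/4}\partial^2z\|_\lambda$ may be added to the left-hand side of \eqref{carleman}. Replacing $\lambda$ by $\lambda+\frac34$ multiplies the weight by a function comparable to $r^{-3/4}$. Therefore
\begin{equation}\label{carleman2}
\lambda^{3/2}\|r^{-1/2}z\|_\lambda+\lambda^{1/2}\|r^{1/2}\partial z\|_\lambda+\lambda^{-1/2}\|r^{3/2}\partial^2z\|_\lambda\leq C\|r^{5/4}\Delta z\|_\lambda .
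\end{equation}

\textbf{Step 3: Absorption.} Let $\chi$ equal $1$ on $B_{x_0}(\rho)$ and be supported in $B_{x_0}(2\rho)$, with $\rho$ small. Thanks to the infinite order of vanishing, \eqref{carleman} applies to $\chi w$ and \eqref{carleman2} applies to $\chi V^i$. From now on, norms are taken over $B_{x_0}(\rho)$. Since $\psi$ is decreasing in $r$, the region $r\geq\rho$ contributes at most $C_\rho e^{\lambda\psi(\rho)}$ to the right-hand sides. By \eqref{diag},
\[
\|r^{5/4}\nabla w\|_\lambda\leq C\lambda^{-1/2}\big\|r^2(|V|+|\partial V|+|\partial^2V|)\big\|_\lambda+C_\rho e^{\lambda\psi(\rho)} .
\]
Inserting this into the estimate for $V$ gives
\begin{multline*}
\lambda^{3/2}\|r^{-1/2}V\|_\lambda+\lambda^{1/2}\|r^{1/2}\partial V\|_\lambda+\lambda^{-1/2}\|r^{3/2}\partial^2V\|_\lambda\\
\leq C\lambda^{-1/2}\|r^2\partial^2V\|_\lambda+C\big\|r^{5/4}(|V|+|\partial V|)\big\|_\lambda+C_\rho e^{\lambda\psi(\rho)},
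\end{multline*}
with $C$ independent of $\rho$ and $\lambda$. As $r^2\leq\rho^{1/2}r^{3/2}$, the first term on the right is absorbed once $\rho$ is small. The second is absorbed once $\lambda$ is large. Hence $\lambda^{3/2}\|r^{-1/2}V\|_\lambda\leq C_\rho e^{\lambda\psi(\rho)}$, and letting $\lambda\to\infty$ gives $V=0$ on $B_{x_0}(\rho)$.
\end{proof}

\end{document}
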